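# Convergence of the $\epsilon$ expansion for fermions at unitarity and scaling dimensions to second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expansions of the scaling dimensions of fermions at unitarity around four and two spatial dimensions. We first prove that these expansions have nonzero radii of convergence for every finite particle number, mass ratio, and angular momentum, as conjectured by Nishida and Son. For the lowest operator with $N$ equal-mass fermions near $d=4$, the radius is at least a constant times $N^{-3}$. We then compute the next order in closed form: near $d=4$ for every odd $N$ with $l=0,1$, and near $d=2$ for the ground states of four, five, and six fermions in a harmonic potential.

## 1 Introduction

Spin-$\frac12$ fermions with a zero-range interaction of infinite scattering length form a nonrelativistic conformal field theory. The scaling dimension $\Delta$ of an $N$-fermion operator equals the energy of $N$ fermions in a harmonic potential, in units of the oscillator frequency [1,2]. The theory has no small parameter in $d=3$, but it becomes free as $d\to4$ and $d\to2$ [3]. Nishida and Son built on this fact the expansions in $\epsilon=4-d$ and $\bar\epsilon=d-2$ [1,4], which are reviewed in Ref. [5].

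For three fermions an exact equation is available, and fifty orders of its expansion indicate convergence. This led Nishida and Son to conjecture that the radii of convergence are nonzero for any finite number of particles [1]. To our knowledge the conjecture has remained open. For $N\geq4$, only the first nontrivial correction to $\Delta$ has been computed at either end.

Analytic perturbation theory of self-adjoint operators does not apply directly to this problem. The interaction is singular, bosons appear as independent particles at $d=4$, and noninteger $d$ brings states of negative norm, as it does in relativistic theories [6]. We therefore work with the Feynman diagrams themselves.

In Sect. 2 we write the Feynman rules in a form where $d$ enters only through exponents and one coupling, and we state the convergence theorem. Section 3 contains the proof. Its central estimate adapts the multiscale method of Feldman, Magnen, Rivasseau, and Sénéor [7]. Convergent diagrammatic series are known for the resolvent and semigroup of point interactions exactly at $d=2$ [8], but those results do not concern the dependence on $d$. In Sect. 4 we extend the tables of Refs. [1,5] to second order. The three-body input is derived in the Appendix.

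## 2 $\epsilon$ expansion in a harmonic potential

### 2.1 Boson propagator

We set $\hbar=\omega=1$, work in imaginary time, and define $\nu\equiv d/2-1$. The small parameter is $\delta\equiv d-d_0$ with $d_0=2$ or $4$, and it may be complex.

At zero density, the only self-energy is the two-fermion bubble of the boson field $\phi$. Summing the bubbles and the counter terms of Ref. [5] gives the exact boson propagator. The $\epsilon$ expansion is therefore the expansion in $\delta$ of the bubble-free diagrams built from this propagator.

The center of mass of a pair moves freely in the potential. Its relative coordinate returns to contact after a time $t$ with amplitude $(2\sinh t)^{-\nu-1}$, up to a normalization that cancels in every diagram. At unitarity, the chain of bubbles sums to minus the convolution inverse of this function. The formula

$$
\int_0^\infty\!dt\,e^{Et}(2\sinh t)^{s-1}=\frac{\Gamma(s)\,\Gamma\!\left(\frac{1-s-E}2\right)}{2\,\Gamma\!\left(\frac{1+s-E}2\right)}
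$$

at $s=\pm\nu$ shows that a boson of lifetime $b$ carries the factor

$$
\lambda\,(2\sinh b)^{\nu-1},\qquad \lambda\equiv\frac4\pi\,\nu\sin\pi\nu . \tag{1}
$$

We have $\lambda\simeq2\epsilon$ near $d=4$ and $\lambda\simeq\bar\epsilon^2$ near $d=2$. Integrals over $b$ are defined by continuation from $\nu>0$.

### 2.2 Feynman rules

We treat the fermions as labeled and impose antisymmetry on the initial state. A *configuration* $\mathfrak c$ lists the pairs that are bound into bosons and the pairs that are *twins*. Two fermions are twins if they come from the decay of one boson and neither has interacted since. The zero-point energy of a configuration with $n_b$ bosons and $n_f$ unbound fermions is $E_{\mathfrak c}=2n_b+n_fd/2$.

We use the coordinates $\boldsymbol y_i=\sqrt{2m_i}\,\boldsymbol x_i$ and denote by $\Psi_0$ the free ground state of the particles present. Consider states $\Psi$ for which $\Psi_0\Psi$ is a normalized Gaussian density, with covariance $\Sigma=1+A$ for each Cartesian component. The complex symmetric matrix $A$ has one row per particle. Each boson also carries the variable $a=e^{-2\times\text{age}}$.

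Free evolution of $\Psi_0\Psi$ is an Ornstein–Uhlenbeck process, so this class of states is preserved by all three operations in a diagram:

1. Propagation for a time $t$ maps $(A,a)\to e^{-2t}(A,a)$ and has weight $e^{-E_{\mathfrak c}t}$.
2. An $\uparrow\downarrow$ pair that is not a pair of twins can fuse. If $e\cdot\boldsymbol y$ with $|e|=1$ is its relative coordinate, the weight is $\lambda\,(e\cdot\Sigma e)^{-d/2}$. The new covariance is the Schur complement of $e\cdot\Sigma e$ in $\Sigma$, and the new boson has $a=1$.
3. A boson can decay into twins with weight $(1-a)^{\nu-1}$. The covariance becomes $\Sigma\oplus0$, the zero referring to the new relative coordinate.

As a check, fermion exchange between a boson and a third fermion at equal masses shifts the energy by $\lambda\int_0^\infty dt\,e^{-2t}(1-e^{-2t}/4)^{-2}=\frac43\epsilon$ at leading order. This is the known anomalous dimension of $\phi\psi_\uparrow$ [1].

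### 2.3 Scaling dimensions

The Taylor coefficients of the Gaussian states at $A=0$ span the $O(d)$ singlet oscillator states. The overlap of a Gaussian with a singlet oscillator state is a polynomial $f(A)$, whose coefficients are polynomials in $d$.

The restriction to singlets loses nothing. Any $O(d)$ multiplet of $N$ particles combines into a singlet with an oscillator state of $N$ additional distinguishable free particles. These spectators only enlarge $A$ and shift the energy by $Nd/2$ plus an integer.

Let $G(E,\delta)$ be the sum of all diagrams that start from an $N$-fermion Gaussian and end on $f$ after a time $T$, integrated with $\int_0^\infty dT\,e^{ET}$. By the operator-state correspondence, the scaling dimensions are its poles. More precisely, near a level $E_0$ of the free theory at $d_0$, perturbation theory gives

$$
G(E,\delta)=\sum_j\frac{Z_j(\delta)}{\Delta_j(\delta)-E}+\text{regular}, \tag{2}
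$$

order by order in $\delta$. The formal series $\Delta_j(\delta)$ are the $\epsilon$ expansions. We allow multiple poles and fractional powers of $\delta$, which degenerate levels could produce.

**Theorem.** *Fix $N_\uparrow$, $N_\downarrow$, the masses, $d_0\in\{2,4\}$, and $E_0$. There is a monic polynomial $P(E,\delta)$ in $E$, with coefficients holomorphic in a disk $|\delta|<\delta_0$, such that every $\Delta_j(\delta)$ is a root of $P$. Every $\epsilon$ expansion therefore has a nonzero radius of convergence.*

*For equal masses, the dimensions of $\phi^n$ $(N=2n)$ and $\phi^n\psi_\uparrow$ $(N=2n+1)$ are holomorphic for $|\epsilon|<c/N^3$, where $c>0$ is independent of $N$. Their coefficients of $\epsilon^k$, $k\geq1$, are at most $\frac12(N^3/c)^k$ in modulus.*

## 3 Convergence of the $\epsilon$ expansion

Throughout this section $\operatorname{Re}E<E_0+1$, and $N|\delta|$ is small. The letter $K$ denotes constants that depend only on the masses and on the distance of $E_0$ from the lowest $E_{\mathfrak c}(d_0)$.

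### 3.1 Decomposition into blocks

We call a boson *short* if its lifetime is less than $\frac14$, and *long* otherwise. We *mark* all fusions, all decays of long bosons, and the two endpoints of the diagram. Whenever consecutive marked times satisfy $t'-t>3$, we cut out the interval $(t+1,t'-1)$. This interval contains no vertex, and every boson crossing it is long. The remaining pieces are called *blocks*.

Let $\mathcal B_r$ be the space of bounded holomorphic functions $f(\mathfrak c,A,a)$ on the domain where $\|A\|<r$ and all $|a|<r$. Its norm is

$$
\|f\|=\max_{\mathfrak c}\,\kappa^{n_b(\mathfrak c)}\sup|f|,
$$

with $\kappa\leq1$ chosen below. These spaces do not depend on $d$. A piece of a diagram acts on $f$ by evaluating it on the final state, multiplying by the weight, and regarding the result as a function of the initial state.

Write $f=\sum_kf_k$ with $f_k$ homogeneous of degree $k$ in $(A,a)$. A removed interval acts as

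$$
Rf=\int_1^\infty\!dt\,e^{(E-E_{\mathfrak c})t}f(\mathfrak c,e^{-2t}A,e^{-2t}a)
=\sum_{k\geq0}\frac{e^{-(E_{\mathfrak c}+2k-E)}}{E_{\mathfrak c}+2k-E}\,f_k . \tag{3}
$$

Cauchy's estimate gives $\|f_k\|_{3/2}\leq6^k\|f\|_{1/4}$, and $6e^{-2}<1$. Hence $R:\mathcal B_{1/4}\to\mathcal B_{3/2}$ is meromorphic in $E$ with residues of finite rank.

Denoting the sum of all interior blocks by $\mathcal C$, we have

$$
G=\mathcal C_0f+\mathcal C_{\rm in}\,R\,(1-\mathcal CR)^{-1}\,\mathcal C_{\rm out}f . \tag{4}
$$

Here $\mathcal C_{\rm in}$ and $\mathcal C_{\rm out}$ are the first and last blocks, and $\mathcal C_0$ collects the uncut diagrams. We now show that all four are bounded holomorphic maps $\mathcal B_{3/2}\to\mathcal B_{1/4}$ and that $\mathcal C$ is small.

### 3.2 Reduction to positive integrals

Consider one block with $V$ vertices at given times. Let the positions evolve without imposing the contact conditions, each boson starting at the center of mass of its pair. Let $J$ be the joint covariance of the relative coordinates at the fusions and of the final positions. Let $M$ be its submatrix for the fusions.

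Rule 2 is Gaussian elimination. The fusion weights therefore multiply to $(\det M)^{-d/2}$, apart from the factors $\lambda$, and the final covariance $\Sigma'$ is the Schur complement of $M$ in $J$.

Near $d=2$ we must first continue the integrals over short lifetimes. For a given boson, let $v$ and $v'$ be the times from its creation to the next fusions of its two constituents, or to the end of the block. Put $b_*\equiv\frac14\min(v,v',1)$, which does not depend on any decay time. We use

$$
\int_0^{b_*}\!db\,b^{\nu-1}\Phi(b)=\frac1{e^{2\pi i\nu}-1}\oint_{|b|=b_*}\!db\,b^{\nu-1}\Phi(b), \tag{5}
$$

where $\arg b$ runs from $0$ to $2\pi$. The combination $\lambda/(e^{2\pi i\nu}-1)$ is holomorphic and $O(\bar\epsilon)$. Near $d=4$ we leave all lifetimes real.

The matrix $J$ is a real linear image of a block-diagonal covariance $\Gamma$, which consists of the initial $1+A$ and the noise accumulated along the lines. We group the noise of a boson with that of its two daughter lines. This $2\times2$ block is

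$$
\Gamma(b)=\begin{pmatrix}1-e^{-2v}&0\\0&1-e^{-2v'}\end{pmatrix}-(e^{2b}-1)\,uu^T,
\qquad u=\begin{pmatrix}e_1e^{-v}\\e_2e^{-v'}\end{pmatrix}, \tag{6}
$$

where $(e_1,e_2)$ is the unit vector of rule 2. The linear map itself does not depend on $b$.

We have $u^T\Gamma(0)^{-1}u\leq(e^{2\min(v,v')}-1)^{-1}$. For $|b|\leq b_*$, the second term of Eq. (6) is thus at most $\frac14$ of the first in relative norm. The same holds for the term $A$ in $1+A$.

Let a subscript $0$ mean that $A$ and all complex lifetimes are set to zero. Then

$$
J=J_0^{1/2}(1+Y)J_0^{1/2},\qquad\|Y\|\leq\tfrac14, \tag{7}
$$

and likewise for $M$. This has two consequences.

First, the final state lies in the domain of $f$. Equation (7) gives $\operatorname{Re}J^{-1}\geq\frac23J_0^{-1}$. Since $\Sigma'^{-1}$ is a diagonal block of $J^{-1}$, and rules 1–3 preserve $0\leq\Sigma\leq1$ for real data, we obtain $\operatorname{Re}\Sigma'^{-1}\geq\frac23$. This implies $\|\Sigma'-1\|\leq1$. In particular the integrand $\Phi$ in Eq. (5) is holomorphic.

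Second, Eq. (7) fixes the branch of the determinant and gives

$$
\left|(\det M)^{-d/2}\right|\leq K^V(\det M_0)^{-\operatorname{Re}d/2}.
$$

Because $\Gamma(b)\leq\Gamma(0)$ for real $b>0$, the right-hand side only increases when the vanishing lifetimes are replaced by real ones. Each circle in Eq. (5) is therefore bounded by a constant times the real integral over $b_*/2<b<b_*$.

A block lasts at most $3V+3$, so its energy factors are bounded by $K^{V+1}$. Decays of bosons that enter the block have bounded weight, because $|a|<\frac14$. It remains to bound, for real $d$ and $A=0$,

$$
\mathcal I=\int\!\prod dt\;(\det M)^{-d/2}\prod_{\text{internal bosons}}(1-e^{-2b})^{\nu-1}. \tag{8}
$$

The order of the marked vertices is fixed here. Near $d=2$, every lifetime is restricted to $b\geq b_*/2$.

### 3.3 Power counting to all orders

We claim that, for $|d-d_0|\leq\frac1{10}$,

$$
\mathcal I\leq K^V . \tag{9}
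$$

We assign to an internal line of duration $\ell_e$ the scale $i_e=\max(0,\lfloor\log_2(1/\ell_e)\rfloor)$. Lines that reach the boundary of the block have scale $0$. For $i\geq1$, let $g$ run over the connected components of the graph formed by the lines with $i_e\geq i$. Selecting lines in order of decreasing scale, we obtain a forest $\mathcal F$ that restricts to a spanning tree of every $g$.

**Positions.** The factor $(\det2\pi M)^{-1/2}$ is the probability density for all contact conditions to hold. Up to $K^V$, it is the integral over one-dimensional vertex positions of a product of Ornstein–Uhlenbeck transition densities. Incoming lines carry the stationary density, and outgoing lines integrate to one.

Each density is at most $K2^{i_e/2}$. It integrates to $1$ over its later endpoint and to $e^{\ell_e}$ over its earlier endpoint. The latter value is bounded for lines in $\mathcal F$.

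The earliest vertex of each tree of $\mathcal F$, including isolated vertices, has an incoming line of scale $0$. Adding one such line per tree gives a forest rooted at the beginning of the block. Integrating from the leaves inward, we find

$$
(\det M)^{-1/2}\leq K^V\prod_{e\notin\mathcal F}2^{i_e/2}.
$$

**Times.** The intervals between consecutive marked vertices, together with the short boson lines, connect all vertices and have length at most $3$. We use them to complete $\mathcal F$ to a spanning tree. The time differences along a spanning tree are coordinates with unit Jacobian. The volume of a given scale assignment is thus at most $K^V\prod_{e\in\mathcal F}2^{-i_e}$.

**Degree of convergence.** Including the last factor of Eq. (8), one assignment contributes at most $K^V$ times

$$
\prod_{\text{fermions}}2^{i_ed/2}\prod_{\text{bosons}}2^{2i_e}\prod_{e\in\mathcal F}2^{-(d/2+1)i_e}
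=\prod_{i\geq1}\prod_g2^{-\Omega(g)} . \tag{10}
$$

Every vertex has two fermion legs and one boson leg. Hence

$$
\Omega(g)=\frac d4X_f+X_b-\frac d2-1, \tag{11}
$$

where $X_f$ and $X_b$ count the fermion and boson legs at vertices of $g$ that do not belong to lines of $g$.

The number of fermion world-line segments passing through $g$ is $k=X_f/2+X_b$. Put $X=X_f+X_b$. There are two cases.

- If $k=2$, every vertex lies on both segments. A decay followed by a fusion would recombine twins, which is forbidden. So $g$ is a single boson line, and $\Omega=\nu$.
- If $k\geq3$, at least two legs enter and two leave, so $X\geq4$. At $d=2$ we have $\Omega=k-2\geq X/6$. At $d=4$ we have $\Omega=X-3\geq X/4$. Since $|\partial\Omega/\partial d|\leq X/4$, it follows that $\Omega\geq X/8$ in both ranges of $d$.

**Sum over scales.** A single boson line is a component exactly when its scale exceeds those of all four adjacent fermion lines. Let $j$ be the excess. Lowering the boson scale by $j$ removes these components, which contribute $2^{-\nu j}$, and leaves all other components unchanged.

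Near $d=4$ the sum over $j$ is geometric. Near $d=2$ the restriction $b\geq\frac18\min(v,v',1)$ gives $j\leq3$. In both cases each boson costs a constant.

After this lowering, all components have $\Omega\geq X/8$. Let $i_{\max}$ and $i_{\min}$ be the largest and smallest scales at a vertex. For each $i$ with $i_{\min}<i\leq i_{\max}$, the vertex belongs to a component and supplies a leg counted in $X$. Equation (10) is therefore bounded by

$$
\prod_{\text{vertices}}2^{-(i_{\max}-i_{\min})/8}.
$$

We sum over the outgoing scales of each vertex at fixed incoming scales, starting from the latest vertex. Each step gives a constant, and the lines entering the block have scale $0$. This proves Eq. (9).

One modification is needed near $d=2$ for a block that ends at the time $T$. There the time $y$ left after the last marked vertex can be less than $1$. At most $N$ bosons feed outgoing lines, and for them we only have $j\leq3+\log_2(1/y)$. The additional factor $[K(1+|\ln y|)\,y^{-|\nu|}]^N$ is integrable over $y$ when $N|\nu|<1$.

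### 3.4 Equation for the scaling dimensions

We now sum over the sequences of marked vertices. In the norm of $\mathcal B_r$, each decay acquires a factor $\kappa$ and each fusion a factor $1/\kappa$. The possibilities are:

- the decay of a long boson, with at most $N$ choices and weight $K\kappa$;
- a fusion into a long boson, with at most $N^2$ choices and weight $K|\delta|/\kappa$;
- a fusion into a short boson together with its decay, with at most $N^2$ choices and weight $K|\delta|$.

For $|\delta|\leq\delta_0$ we choose $\kappa=\sqrt{N\delta_0}$. The sum is then geometric, and for small $N^3\delta_0$,

$$
\|\mathcal C\|\leq K\sqrt{N^3\delta_0}\,. \tag{12}
$$

The sums defining $\mathcal C_0$, $\mathcal C_{\rm in}$, and $\mathcal C_{\rm out}$ converge in the same way. The convergence is uniform, so all four operators are holomorphic in $(E,\delta)$.

For small $\delta_0$, the geometric series in Eq. (4) converges for sufficiently negative $\operatorname{Re}E$. It also converges uniformly on the circle $|E-E_0|=\frac12$, where its terms are the analytic continuations of the diagrams. A diagram with $k$ fusions is $O(\delta^k)$. The Taylor series of Eq. (4) in $\delta$ is thus the perturbation series of Sect. 2.

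The levels $E_{\mathfrak c}(d_0)+2k$ are spaced by $2$. Let $\Pi$ be the finite-rank projection onto the terms of Eq. (3) with $E_{\mathfrak c}(d_0)+2k=E_0$. Let $\Lambda$ be the diagonal matrix $E_{\mathfrak c}(d)+2k$ on its range. Then

$$
R=(\Lambda-E)^{-1}\Pi+R',
$$

with $R'$ bounded and holomorphic for $|E-E_0|<1$. With $\mathcal S\equiv(1-\mathcal CR')^{-1}\mathcal C$, regrouping the geometric series gives

$$
R(1-\mathcal CR)^{-1}=R'(1-\mathcal CR')^{-1}+(1+R'\mathcal S)\,[\Lambda-E-\Pi\mathcal S\Pi]^{-1}\,\Pi\,(1+\mathcal SR') . \tag{13}
$$

The poles of $G$ near $E_0$ are therefore zeros of the holomorphic function

$$
\mathcal D(E,\delta)=\det[\Lambda-E-\Pi\mathcal S\Pi]. \tag{14}
$$

For small $\delta_0$ we have $\|\Lambda-E_0-\Pi\mathcal S\Pi\|<\frac12$. Hence $\mathcal D$ has exactly $\operatorname{rank}\Pi$ zeros in $|E-E_0|<\frac12$ and none on the boundary. At $\delta=0$ only decays survive, so $\mathcal S$ is strictly triangular in $n_b$ and all zeros equal $E_0$.

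Let $P(E,\delta)$ be the monic polynomial with these zeros. Its coefficients are holomorphic in $|\delta|<\delta_0$, since the power sums of the zeros are contour integrals of $E^k\partial_E\ln\mathcal D$. By Eq. (13), $PG$ is holomorphic. Thus $\oint dE\,E^kPG=0$ for all $k\geq0$, order by order in $\delta$. Inserting Eq. (2) gives

$$
\sum_jZ_j\,\Delta_j^k\,P(\Delta_j,\delta)=0\qquad(k=0,1,\ldots).
$$

Combining these equations with a polynomial that vanishes at all the other $\Delta_j$, we find $P(\Delta_j(\delta),\delta)=0$ as a formal series whenever $Z_j\neq0$. Multiple poles are isolated in the same way.

By Puiseux's theorem, $P$ factorizes completely into convergent series in a fractional power of $\delta$. It has no other formal roots. Hence $\Delta_j(\delta)$ converges.

Finally, consider $\phi^n$ or $\phi^n\psi_\uparrow$ near $d=4$. No spectators are needed, and $E_0$ is the lowest $E_{\mathfrak c}(4)$. The constants $K$ and $\|R'\|$ are then independent of $N$. Both $R$ and $\mathcal C$ commute with permutations of identical fermions, and $\Pi$ has rank one on antisymmetric functions. By Eq. (12) we may take $\delta_0=c/N^3$. The single zero of $\mathcal D$ is holomorphic in this disk and stays within $\frac12$ of $E_0$. Cauchy's estimate completes the proof of the theorem.

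## 4 Scaling dimensions to second order

We now take equal masses and abbreviate $L\equiv\ln\frac43$.

### 4.1 Near four spatial dimensions

For even $N=2n$, the second order is known [1]:

$$
\Delta_{\phi^n}=2n+n(n-1)\,\alpha\,\epsilon^2+O(\epsilon^3),\qquad\alpha\equiv4\ln\tfrac{27}{16}. \tag{15}
$$

For odd $N=2n+1$, we write the lowest dimension of a primary operator with $l=0$ or $1$ as $2n+d/2+l+\gamma_n^{(l)}$. The Appendix gives

$$
\gamma_1^{(0)}=\tfrac43\epsilon+p_0\epsilon^2,\qquad
\gamma_1^{(1)}=-\tfrac13\epsilon+p_1\epsilon^2,\qquad
p_0=2L-\tfrac89,\quad p_1=L-\tfrac5{18},
$$

up to $O(\epsilon^3)$.

Consider the state with $n$ bosons in the lowest orbital and one fermion in the lowest orbital of angular momentum $l$. Let $H_l(n)$ be its diagonal element in the effective Hamiltonian of degenerate perturbation theory, measured from the unperturbed energy. For $l=0$, it equals $\gamma_n^{(0)}$. For $l=1$, the state mixes with one in which a boson is excited. Its overlap with the center-of-mass excitation has weight $1/(2n+1)$, so

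$$
H_0(n)=\gamma_n^{(0)},\qquad H_1(n)=\frac{\gamma_n^{(0)}+2n\gamma_n^{(1)}}{2n+1}. \tag{16}
$$

At order $\epsilon^2$ there are at most two fusions. Hence $H_l(n)$ is a quadratic polynomial in $n$ that vanishes at $n=0$. Its $n^2$ term comes from diagrams that take two bosons from the lowest orbital and return both to it. These are the closed fermion loop, which gives $\alpha$, and an open fermion line with four vertices, which we denote by $\beta_l$:

$$
H_l(n)=nH_l(1)+n(n-1)(\alpha+\beta_l)\,\epsilon^2+O(\epsilon^3). \tag{17}
$$

The open line describes a fermion in the classical pair field of the bosons at $d=4$. (The same description is used for an odd fermion at large $N$ in Ref. [9].) With the coupling $g^2=8\pi^2\epsilon$ of Ref. [5], this field is $\sqrt{32\epsilon n}\,W$, where $W=e^{-\boldsymbol x^2}$. Eliminating the hole component of the Bogoliubov–de Gennes equation gives

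$$
\Big[\xi+32\epsilon n\,W\frac1{\mathcal E+\xi}W\Big]\psi=\mathcal E\psi ,
$$

where $\xi$ is the oscillator Hamiltonian minus $1$.

Put $p=l+2$. The radial eigenstates $|k\rangle$ have $\xi=p-1+2k$. For $|s)\equiv\sum_k\sqrt{(p)_k/k!}\,s^k|k\rangle$, the Laguerre generating function gives $(s|W|s')=(2-s-s')^{-p}$. In particular, $W_{k0}=2^{-p-k}\sqrt{(p)_k/k!}$.

Define $U=W(p-1+\xi)^{-1}W$. Writing the energy denominator as an integral, we obtain

$$
(s|U|0\rangle=2^{-p-1}\!\int_0^1\!\frac{dz\,z^{p-2}}{(2-s-z/2)^p}
=\frac{2^{-p-1}}{(p-1)(2-s)(\frac32-s)^{p-1}} .
$$

Its coefficients are

$$
U_{j0}\big|_{l=0}=\frac{(\frac23)^{j+1}-(\frac12)^{j+1}}{4\sqrt{j+1}},\qquad
U_{j0}\big|_{l=1}=\frac{\frac{j-2}3(\frac23)^{j+1}+(\frac12)^{j+1}}{8\sqrt{(j+1)(j+2)/2}} .
$$

The first-order shifts $32\epsilon nU_{00}$ equal $\frac43\epsilon n$ and $\frac29\epsilon n$, in agreement with Eqs. (16) and (17). The second-order shift gives

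$$
\beta_l=-32^2\Bigg[\sum_{j\geq1}\frac{U_{j0}^2}{2j}+U_{00}\sum_{k\geq0}\frac{W_{k0}^2}{4(k+p-1)^2}\Bigg].
$$

The sum over $k$ is $L/16$ for $l=0$ and $(1-3L)/96$ for $l=1$. Partial fractions reduce the sum over $j$ to logarithmic series at the arguments $\frac49$, $\frac13$, and $\frac14$. We find

$$
\begin{aligned}
\beta_0&=-\tfrac89+\tfrac{160}9\ln\tfrac95-\tfrac{64}3\ln\tfrac{27}{16}\approx-1.60198,\\
\beta_1&=\tfrac{79}{81}-\tfrac{1424}{81}\ln\tfrac95+\tfrac{160}9\ln\tfrac{27}{16}\approx-0.05594 .
\end{aligned}
$$

Solving Eqs. (16) and (17), we obtain for every $n\geq1$

$$
\Delta^{(0)}_{2n+1}=2n+2+\frac{8n-3}6\,\epsilon+\big[np_0+n(n-1)(\alpha+\beta_0)\big]\epsilon^2+O(\epsilon^3), \tag{18}
$$

$$
\begin{aligned}
\Delta^{(1)}_{2n+1}={}&2n+3+\frac{4n-19}{18}\,\epsilon\\
&+\Big\{p_1+(n-1)\Big[n(\alpha+\beta_1)+\frac{p_0+2p_1}3+\frac{\beta_1-\beta_0}2\Big]\Big\}\epsilon^2+O(\epsilon^3).
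\end{aligned} \tag{19}
$$

The first-order terms agree with Refs. [1,5].

### 4.2 Near two spatial dimensions

The interaction lowers every relative $s$-wave level of one pair by exactly $\bar\epsilon$, as Eq. (1) shows. Disjoint pairs contribute additively. The effective Hamiltonian within an oscillator shell is therefore

$$
H_{\rm eff}=H_{\rm free}(d)-\bar\epsilon\sum_{\uparrow\downarrow\text{ pairs}}S_{ij}+\bar\epsilon^2\sum_{\text{triples}}h+O(\bar\epsilon^3). \tag{20}
$$

Here $S_{ij}$ projects onto the relative $s$ wave in $d$ dimensions. The operator $h$ is the second-order cross term of two pairs that share a particle. It is finite, and can be evaluated at $d=2$ with the contact potential $-2\pi\bar\epsilon\,\delta(\boldsymbol x_i-\boldsymbol x_j)$.

The ground states with $N=4$ $(l=0)$, $N=5$ $(l=1)$, and $N=6$ $(l=0)$ have a filled $s$ shell. Their $p$-shell wave functions are, respectively,

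$$
\delta_{ik},\qquad\delta_{ik}v_j-\delta_{jk}v_i,\qquad\delta_{ik}\delta_{jm}-\delta_{im}\delta_{jk},
$$

where $i,j$ refer to spin $\uparrow$ and $k,m$ to spin $\downarrow$. Each state is the only one with its quantum numbers in its shell, so only the expectation value of Eq. (20) is needed. The free energies are $2d+2$, $\frac52d+3$, and $3d+4$.

**Pairs.** The projector $S_{ij}$ has expectation value $1$ for an $ss$ pair and $\frac12$ for an $sp$ pair. For a $pp$ pair it equals $\frac14(1+\text{index exchange})$ plus one half of the singlet projector.

For $N=5$ and $6$, the index exchange has expectation value $\frac12$, and the singlet projector has $(d-1)/2d$. Thus

$$
\Big\langle\sum S_{ij}\Big\rangle=3,\qquad\frac{15}4-\frac1{2d},\qquad\frac{11}2-\frac1d\qquad(N=4,5,6). \tag{21}
$$

**Triples.** We represent oscillator states by polynomials in creation operators. For two identical fermions $1,2$ and a third fermion $3$, the relative variables are $\rho=(z_1-z_2)/\sqrt2$ and $\eta=(z_1+z_2-2z_3)/\sqrt6$. In terms of the variables $(r,q)$ of the pair $13$,

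$$
\rho=\tfrac12(r+\sqrt3\,q),\qquad\eta=\tfrac12(\sqrt3\,r-q).
$$

The contact amplitude of a state $\psi$ is $F(q)=e^{-\partial_r^2/2}\psi|_{r=0}$. The amplitude of the pair $23$ has the opposite sign.

Gaussian propagation for a time $t$ from the contact of one pair to that of the other has the kernel

$$
\mathcal K(u,w)=\frac1Q\exp\Big[-\frac{4\sqrt z\,(1-z)\,u\cdot w+3z\,(u^2+w^2)}{8Q}\Big],\qquad Q=1-\frac z4,
$$

between the states $e^{u\cdot q}$ and $e^{w\cdot q}$, where $z=e^{-2t}$. For a state with $k$ quanta, the two orderings of the pairs give

$$
\langle h\rangle={\rm f.p.}\!\int_0^1\!dz\,z^{-k/2-1}\langle F|\mathcal K|F\rangle . \tag{22}
$$

The finite part assigns $1/m$ to $z^{m-1}$ for $m\neq0$ and zero for $m=0$. This omits the degenerate intermediate states.

Table 1 lists the required cases. The subscript $+$ denotes the normalized component with unit angular momentum. The state $\rho\times\eta$ does not interact.

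**Table 1.** Three-body matrix elements at $d=2$. Overall phases of $F$ are omitted.

| $\psi$ | $F$ | Integrand of Eq. (22) | $\langle h\rangle$ |
|---|---|---|---|
| $\rho_+$ | $\frac{\sqrt3}2q_+$ | $-\frac{3(1-z)}{8zQ^2}$ | $w_1=\frac38(1-L)$ |
| $\rho_+\eta_+$ | $\frac{\sqrt3}4q_+^2$ | $\frac{3(1-z)^2}{32zQ^3}$ | $w_2=\frac3{32}(L-\frac32)$ |
| $\rho\cdot\eta/\sqrt2$ | $\sqrt{\frac3{32}}\,(q^2+2)$ | $\frac{3(1-z)^2(1+z/4)}{8z^2Q^3}$ | $w_0=-\frac38(1+L)$ |
| $(\rho\times\eta)\eta_+/\sqrt3$ | $\frac12q_+$ | $-\frac{1-z}{8z^2Q^2}$ | $w_3=\frac5{32}+\frac L{16}$ |

Let $[ab;c]$ be $\langle h\rangle$ for identical fermions in the shells $a,b$ and the third fermion in the shell $c$. Separating the center of mass gives

$$
\begin{gathered}
[sp;s]=w_1,\qquad[pp;s]=\tfrac23w_1,\qquad[pp;p]=\tfrac13w_1+\tfrac19w_0+\tfrac29w_2+\tfrac13w_3,\\
[sp;p]_0=\tfrac13w_1+\tfrac23w_0,\qquad[sp;p]_2=\tfrac13w_1+\tfrac23w_2,\qquad[sp;p]_{\rm a}=\tfrac13w_1 .
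\end{gathered}
$$

The subscripts denote the scalar, traceless symmetric, and antisymmetric couplings of the two $p$ orbitals. Put $\Theta\equiv2[sp;p]_2+[sp;p]_0+[sp;p]_{\rm a}$. Summing over the $\uparrow\uparrow\downarrow$ and $\downarrow\downarrow\uparrow$ triples, we find

$$
\begin{aligned}
N=4:&\quad2\big([sp;s]+[sp;p]_0\big)=\tfrac12-\tfrac32L,\\
N=5:&\quad3[sp;s]+[pp;s]+[pp;p]+\Theta=\tfrac{37}{24}-\tfrac{17}8L,\\
N=6:&\quad2\big(2[sp;s]+[pp;s]+2[pp;p]+\Theta\big)=\tfrac{61}{24}-\tfrac{15}4L .
\end{aligned}
$$

Together with Eq. (21), this gives

$$
\begin{aligned}
\Delta_4^{(0)}&=6-\bar\epsilon+\big(\tfrac12-\tfrac32L\big)\bar\epsilon^2+O(\bar\epsilon^3),\\
\Delta_5^{(1)}&=8-\bar\epsilon+\big(\tfrac{17}{12}-\tfrac{17}8L\big)\bar\epsilon^2+O(\bar\epsilon^3),\\
\Delta_6^{(0)}&=10-2\bar\epsilon+\big(\tfrac{55}{24}-\tfrac{15}4L\big)\bar\epsilon^2+O(\bar\epsilon^3).
\end{aligned} \tag{23}
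$$

The first-order terms again agree with Refs. [1,5].

### 4.3 Interpolations to three dimensions

Both expansions are now known through second order for these three states. The fifth-degree polynomial in $d$ that matches $\sum_ka_k\bar\epsilon^k$ and $\sum_ka_k'\epsilon^k$ takes at $d=3$ the value

$$
\tfrac12(a_0+a_0')+\tfrac5{16}(a_1+a_1')+\tfrac18(a_2+a_2').
$$

Table 2 compares it with the polynomial interpolation of the earlier orders. The deviation from the numerical energies [10], as quoted in Ref. [5], decreases by more than a factor of two in each case. These interpolations are only estimates, and the theorem does not control their error.

**Table 2.** Second-order expansions and polynomial interpolations to $d=3$.

| $N\,(l)$ | Near $d=2$ | Near $d=4$ | Ref. [5] | This work | Numerical |
|---|---|---|---|---|---|
| $4\,(0)$ | $6-\bar\epsilon+0.0685\,\bar\epsilon^2$ | $4+4.186\,\epsilon^2$ | 5.55 | 5.22 | 5.028 |
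| $5\,(1)$ | $8-\bar\epsilon+0.8053\,\bar\epsilon^2$ | $7-\frac{11}{18}\epsilon+4.759\,\epsilon^2$ | 7.10 | 7.69 | 7.53 |
| $6\,(0)$ | $10-2\bar\epsilon+1.2129\,\bar\epsilon^2$ | $6+12.558\,\epsilon^2$ | 10.1 | 9.10 | 8.48 |

## 5 Concluding remarks

The convergence rests on two features of the theory. At fixed particle number, the number of diagrams grows only exponentially with the order. Once the bubbles are summed, the only subdiagram that can be marginal is a single boson line. Fermi statistics is not used in the bounds.

We have not shown that the disks of convergence reach $d=3$. The three-body radius of about $0.48$ estimated in Ref. [5] indicates that they need not. We do not claim that the power $N^{-3}$ is optimal, and the theorem does not extend to finite-density quantities such as the Bertsch parameter.

## Appendix: three-body scaling dimensions

We use the hyperspherical solution of the three-body problem in $d$ dimensions [11] and write $\Delta=2+d/2+l+2\chi$. Let $\mathcal R$ be the hyperradius and $\mathcal R\sin\theta$ the Jacobi separation of the interacting pair. The zero-energy Faddeev component that is regular at $\theta=\pi/2$ is

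$$
\mathcal R^{\,l-2\nu+2\chi}\cos^l\!\theta\;{}_2F_1(\nu-\chi,\,l+1+\nu+\chi;\,l+1+\nu;\,\cos^2\theta)\,Y_l .
$$

At unitarity, its finite part at $\theta\to0$ must cancel against the exchanged component. The latter is evaluated at $\cos\theta=\frac12$ and carries the sign $(-1)^l$. Gauss's formula for the finite part and Euler's transformation give

$$
\frac{\sin\pi\chi}{\sin\pi\nu}\,\frac{(1+\nu)_l}{(1+\chi)_l}
=\Big(-\frac12\Big)^l\Big(\frac43\Big)^\nu{}_2F_1\Big(l+1+\chi,\,-\chi;\,l+1+\nu;\,\frac14\Big). \tag{24}
$$

Near $d=4$ we have $\nu=1-\epsilon/2$ and $\chi=O(\epsilon)$. The hypergeometric function is $1-\chi s_l+O(\epsilon^2)$, where

$$
s_0=\sum_{k\geq1}\frac{4^{-k}}{k(k+1)}=1-3L,\qquad
s_1=\sum_{k\geq1}\frac{2\cdot4^{-k}}{k(k+2)}=\frac92-15L .
$$

One iteration of Eq. (24) yields, up to $O(\epsilon^3)$,

$$
2\chi\big|_{l=0}=\tfrac43\epsilon\Big[1+\big(3L-\tfrac43\big)\tfrac\epsilon2\Big],\qquad
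2\chi\big|_{l=1}=-\tfrac13\epsilon\Big[1+\big(\tfrac53-6L\big)\tfrac\epsilon2\Big].
$$

These are the values of $\gamma_1^{(0)}$ and $\gamma_1^{(1)}$ used in Sect. 4.1.

Near $d=2$, the lowest roots of Eq. (24) that correspond to nonvanishing wave functions have $\chi\to1$ for $l=0$ and $\chi\to0$ for $l=1,2$. Through second order they give

$$
\Delta_3^{(0)}=5+w_0\bar\epsilon^2,\qquad
\Delta_3^{(1)}=4+w_1\bar\epsilon^2,\qquad
\Delta_3^{(2)}=5+\tfrac34\bar\epsilon+w_2\bar\epsilon^2 .
$$

This independently confirms the first three rows of Table 1.
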